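# Changing the pole of harmonic measure is computable: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binder, Glucksam, Rojas and Yampolsky proved that if the harmonic measure of a bounded domain can be computed at one point, then it can be computed at every point. We give a short proof from the definition of Perron's solution, the mean value inequality and Weierstrass approximation. The algorithm searches for one polynomial and averages it over a ball. It never approximates the domain. In a separate section we answer the authors' question whether a domain with uniformly computable harmonic measure must be lower computable.

## 1. The theorem and previous work

Let $\Omega\subset\mathbb R^d$ be a bounded connected open set. No regularity or computability of $\Omega$ is assumed. Fix a closed rational cube $Q$ whose interior contains $\overline\Omega$.

Recall the definition of harmonic measure [1, Ch. 6]. For $f\in C(\partial\Omega)$, Perron's solution is

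$$
Hf(x)=\sup\Big\{u(x):\ u\text{ subharmonic in }\Omega,\ \ \limsup_{y\to\zeta}u(y)\le f(\zeta)\text{ for all }\zeta\in\partial\Omega\Big\}.\tag{1}
$$

It is harmonic in $\Omega$, and $Hf(x)=\int f\,d\omega_x$ for a unique probability measure $\omega_x$ on $\partial\Omega$, the *harmonic measure*. If $p$ is continuous on $\overline\Omega$ and subharmonic in $\Omega$, then (1) gives $p\le Hp$. Applying this to the coordinate functions and their negatives gives

$$
\int y\,d\omega_x(y)=x.\tag{2}
$$

A *name* of a point $x$ is an oracle giving rational points $q_n$ with $|q_n-x|<2^{-n}$. A *name* of a probability measure on $Q$ is an oracle giving each of its moments to any requested precision. By the effective Weierstrass theorem, computing the moments is equivalent to computing the integrals of every uniformly computable sequence of continuous functions. This is the weak computability used in [4] (see also the remark in Section 2). To compute something *from* an object means to compute it using any name of that object.

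**Theorem 1.** *For all $a,x\in\Omega$ there is an algorithm that computes $\omega_x$ from $\omega_a$ and $x$.*

*In particular, suppose that $\omega_a$ is computable relative to $a$. Then, for every $x\in\Omega$, the measure $\omega_x$ is computable relative to $a$ and $x$. If $a$ is computable, then $\omega_x$ is computable relative to $x$ alone.*

This is the main theorem of [4], Theorem A. We call the six theorems in the introduction of [4] A–F, and otherwise follow its arXiv numbering.

**The oracle for $a$.** The statement of Theorem A does not mention the oracle for $a$ in its conclusion, but the algorithm that proves it [4, Lemma 3.1] has oracles for both points. For noncomputable $a$, this oracle cannot in general be dropped. Take a noncomputable $t\in(0,1)$, and let $a=(t,0,\dots,0)$ and $\Omega=B(a,1)$. Then $\omega_a$ is the uniform measure on $\partial\Omega$, which is computable relative to $a$. On $\partial\Omega$ we have $|y|^2=1+2a\cdot y-t^2$, so (2) gives $\int|y|^2\,d\omega_0=1-t^2$. Hence $\omega_0$ is not computable. Theorem A must therefore be read as above, and Theorem 1 contains it in full.

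**Previous work.** The only earlier proof I know is the one in [4]. It has five ingredients:

- a reduction to smooth subharmonic test functions, using the Green function of a cube (Lemma 2.3);
- Wiener's exhaustion theorem (Proposition 2.7);
- an algorithm for the harmonic measure of a dyadic polygon, imported from [2, 3];
- the equivalence between computability of $\omega_a$ and the existence of a computable "harmonic approximation" of $\Omega$ by polygons (Theorem 2.8);
- a transfer of that approximation from $a$ to $x$, using Harnack bounds and the maximum principle with irregular boundary points excepted (Lemma 3.1).

**What is new.** We replace this machinery by the explicit error bound (3) below, which can be evaluated from $\omega_a$ alone. The algorithm solves no auxiliary Dirichlet problem. The proof uses no Green functions, no approximating domains and nothing about regular or irregular boundary points. Section 2 is the whole proof.

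From [4] we keep two ideas: testing against subharmonic functions, and running a search whose termination is proved non-effectively. The gluing in the lemma is classical in Perron's method. Polynomial subsolutions have also been used to bound exit expectations for explicitly given semialgebraic domains [5]. Here the domain is unknown.

## 2. Proof of Theorem 1

Let $\mathcal S$ be the set of polynomials $p$ with rational coefficients such that $\Delta p>0$ on $Q$. An algorithm can list $\mathcal S$, since $\min_Q\Delta p$ is computable from $p$. Every monomial $m$ is the difference of $m+c|y|^2$ and $c|y|^2$, and both lie in $\mathcal S$ for a large integer $c$ computable from $m$. So it suffices to compute $Hf(x)$, given $f\in\mathcal S$.

Fix $f\in\mathcal S$. For $p\in\mathcal S$ put

$$
E(p)=\int\big(|f-p|+p\big)\,d\omega_a-p(a).
$$

We write $\operatorname{avg}_B$ for the Lebesgue average over a ball $B$.

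**Lemma.** (i) *If $\overline B(a,2r)\subset\Omega$ and $|x-a|<r$, then for every $p\in\mathcal S$,*

$$
\big|Hf(x)-\operatorname{avg}_{B(x,r)}p\big|\le 2^dE(p).\tag{3}
$$

(ii) *There are $p\in\mathcal S$ with $E(p)$ arbitrarily small.*

*Proof.* (i) Since $p\le Hp$, we have in $\Omega$

$$
|Hf-p|\le|Hf-Hp|+(Hp-p)\le H|f-p|+Hp-p=:w.
$$

The function $w$ is nonnegative and superharmonic, and $w(a)=E(p)$. Since $Hf$ is harmonic and $B(x,r)\subset B(a,2r)$,

$$
\big|Hf(x)-\operatorname{avg}_{B(x,r)}p\big|
\le\operatorname{avg}_{B(x,r)}w
\le2^d\operatorname{avg}_{B(a,2r)}w
\le2^dw(a).
$$

(ii) Given $\varepsilon>0$, choose $u$ as in (1) with $u(a)>Hf(a)-\varepsilon$. Put $s=\max(f,u-\varepsilon)$ in $\Omega$ and $s=f$ elsewhere. By the boundary condition in (1), $s=f$ near $\partial\Omega$. Hence $s$ is subharmonic on the neighbourhood $\{\Delta f>0\}$ of $Q$.

Convolve $s$ with a smooth radial probability density of small support. Near $Q$ the result is smooth, subharmonic and at least $s$, and on $\partial\Omega$ it is uniformly close to $f$. Adding a small positive multiple of $|y|^2$ gives a smooth function $p$ with

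$$
\Delta p>0\ \text{ on }Q,\qquad |p-f|<\varepsilon\ \text{ on }\partial\Omega,\qquad p(a)>Hf(a)-2\varepsilon .
$$

These conditions are open in the $C^2(Q)$ norm. By Weierstrass's theorem, a function smooth near $Q$ is a $C^2(Q)$ limit of rational polynomials, so we may take $p\in\mathcal S$. Then

$$
E(p)<\varepsilon+\big(Hf(a)+\varepsilon\big)-\big(Hf(a)-2\varepsilon\big)=4\varepsilon.\qquad\square
$$

*Proof of Theorem 1.* Suppose first that $\overline B(a,2r)\subset\Omega$ and $|x-a|<r$ for some rational $r$. By (2), $a$ is computable from $\omega_a$. Hence so is $E(p)$, uniformly in $f$ and $p$. To compute $Hf(x)$ within $2^{-n}$:

> Search through all $p\in\mathcal S$ in parallel until one is found with $E(p)<2^{-n-d-1}$. Output $\operatorname{avg}_{B(x,r)}p$ to within $2^{-n-1}$.

The search halts by (ii), and the output is correct by (i).

For general $x$, connectedness of $\Omega$ gives a rational $r>0$ and points $a=a_0,a_1,\dots,a_N=x$, with $a_1,\dots,a_{N-1}$ rational, such that

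$$
\overline B(a_i,2r)\subset\Omega,\qquad|a_{i+1}-a_i|<r\qquad(0\le i<N).\tag{4}
$$

Write the finite data $r,a_1,\dots,a_{N-1}$ into the program and apply the first case $N$ times. $\square$

**Remark.** The definition of a computable measure in [4] is written with integrals over a rational cube $C$. Like the proofs in [4], we have taken $C$ to contain the support. The theorem also holds if one requires computable integrals over every closed rational cube, in both hypothesis and conclusion.

Indeed, the mean value property along the chain (4) gives $\omega_x\le2^{dN}\omega_a$. With $\chi_k=\max(0,1-k\operatorname{dist}(\cdot,C))$, it follows that for continuous $f$,

$$
\Big|\int_Cf\,d\omega_x-\int f\chi_k\,d\omega_x\Big|\le2^{dN}\max_Q|f|\,\Big(\int\chi_k\,d\omega_a-\omega_a(C)\Big).
$$

The last factor tends to $0$ as $k\to\infty$, and it is computable under the stronger hypothesis.

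## 3. When does one algorithm suffice?

This section is not needed for Theorem 1. It recovers Theorem D of [4], proves a converse, and gives a short example of the kind in Theorems B and C. We do not treat Theorems E and F, which concern computable regularity.

An open set is *lower computable* if it is the union of a computable list of open rational balls. The harmonic measure is *uniformly computable* if a single algorithm computes $\omega_x$ from $x$ for all $x\in\Omega$. The domain is *regular* if $Hf(x)\to f(\zeta)$ as $x\to\zeta$, for all $f\in C(\partial\Omega)$ and $\zeta\in\partial\Omega$.

It is asked in [4] whether uniform computability of harmonic measure forces $\Omega$ to be lower computable. The answer is yes for regular domains and no in general.

**Theorem 2.** *Consider the following statements.*

(a) *$\Omega$ is lower computable, and $\omega_a$ is computable for some computable $a\in\Omega$.*

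(b) *The harmonic measure of $\Omega$ is uniformly computable.*

(c) *The function $h(x)=\int|y|^2\,d\omega_x(y)$ is computable on $\Omega$.*

*Then* (a) $\Rightarrow$ (b) $\Rightarrow$ (c). *If $\Omega$ is regular, then* (c) *implies that $\Omega$ is lower computable, so* (a) *and* (b) *are equivalent. Without regularity,* (b) *does not imply that $\Omega$ is lower computable.*

*Proof.* Assume (a). By compactness, a closed ball lies in $\Omega$ exactly when finitely many of the listed balls cover it. So the conditions (4), when true, can be verified in finite time from a name of $x$. The algorithm of Section 2 can therefore find its own chain by search. This proves (b), which clearly implies (c).

Now let $\Omega$ be regular and assume (c). By (2),

$$
T(x):=h(x)-|x|^2=\int|y-x|^2\,d\omega_x(y).
$$

Thus $T$ is computable and positive on $\Omega$. By regularity, it tends to $0$ at every point of $\partial\Omega$.

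Fix a machine computing $T$. List all $n$ and all finite sequences of rational points $(q_0,\dots,q_k)$ such that the machine, asked for precision $2^{-n}$ and reading only these oracle values, outputs a number greater than $2^{1-n}$. To each entry attach the open set

$$
V=\bigcap_{j\le k}B(q_j,2^{-j}).
$$

Every $x\in V\cap\Omega$ has a name beginning with $q_0,\dots,q_k$, so $T>2^{-n}$ on $V\cap\Omega$. Hence $V$ misses $\partial\Omega$. Since $T>0$, the sets $V$ cover $\Omega$.

The union of the sets $V$ is lower computable. So we have a computable list of rational balls that cover $\Omega$, each of which either lies in $\Omega$ or is disjoint from it. Fix one that lies in $\Omega$. Enumerate all listed balls joined to it by a finite chain of listed balls in which consecutive balls meet. These balls lie in $\Omega$, and they cover $\Omega$ because it is connected. Thus $\Omega$ is lower computable.

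For the last claim, let $\mathbb D$ be the unit disc and let $\Omega=\mathbb D\setminus\{t\}$, with $t\in(0,\frac12)$ noncomputable. Removing a point does not change harmonic measure, so the Poisson formula gives (b). If $\Omega$ were lower computable, we could list the rationals $q\in[0,\frac12]$ with $[0,q]\subset\Omega$, and also those with $[q,\frac12]\subset\Omega$. This would compute $t$. $\square$

The following example shows that the dependence of the algorithm on $x$ in Theorem 1 is unavoidable, as was first shown in [4, Theorems B and C]. We construct the domain by prescribing its Green function.

**Example.** *There is a regular planar domain $\Omega$ such that $\omega_x$, and hence $h(x)$, is computable relative to $x$ for each $x\in\Omega$, but the solution $h$ of the Dirichlet problem with data $|y|^2$ is not a computable function. In particular, the harmonic measure is not uniformly computable.*

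*Proof.* Let $b_1,b_2,\dots$ be a computable list, without repetitions, of a noncomputable set $A$ of positive integers. Put $t_n=1-2^{-n}$, and let $G(z,w)=\log\big|\frac{1-\bar wz}{z-w}\big|$ be the Green function of $\mathbb D$. Define

$$
g(z)=G(z,0)-\sum_{k\ge1}2^{-k-b_k-3}\,G(z,t_{b_k}),\qquad\Omega=\{z\in\mathbb D:g(z)>0\}.
$$

The function $g:\mathbb D\to[-\infty,\infty]$ is continuous, harmonic away from $0$ and the points $t_{b_k}$, and at most $-\log|z|$. So $\Omega$ is open, and $g(z)\to0$ as $z\to\partial\Omega$ within $\Omega$. By the maximum principle, every component of $\Omega$ contains $0$. Thus $\Omega$ is a domain whose Green function with pole $0$ is $g$. It is regular because its Green function tends to $0$ at every boundary point [6, §4.4].

For a polynomial $f$, the Poisson–Jensen formula [6, §4.5] gives

$$
\int f\,d\omega_0=f(0)+\frac1{2\pi}\int_{\mathbb D}\max(g,0)\,\Delta f,
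$$

where the last integral is with respect to area. Since $\int_{\mathbb D}G(\cdot,w)\le\pi/2$, truncating the series after $K$ terms changes $\max(g,0)$ by at most $2^{-K}$ in $L^1(\mathbb D)$. The truncated integrals are computable, since their integrands are explicit and continuous apart from a logarithmic singularity at $0$. Hence $\omega_0$ is computable. By Theorem 1, each $\omega_x$ is computable relative to $x$.

If $n\in A$, then $g(t_n)=-\infty$. For $m\ne n$ and $\theta=2^{-|m-n|}$,

$$
G(t_n,t_m)\le\log\frac{1+\theta}{1-\theta}\le4\theta\le2^{m-n+2}.
$$

So if $n\notin A$, then $g(t_n)\ge2^{-n}-\sum_{k\ge1}2^{-k-n-1}>0$. Thus $t_n\in\Omega$ exactly when $n\notin A$. The complement of $A$ cannot be listed by an algorithm, so $\Omega$ is not lower computable. By Theorem 2, $h$ is not computable. $\square$
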